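\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip}

\def\eps{\varepsilon}
\def\g{\gamma}
\def\nA{\nabla_{asc}}
\def\nD{\nabla_{des}}
\def\oG{\overline{G}}
\def\s{\operatorname{sign}}
\def\sm{\smallsetminus}
\newcommand{\wt}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Counting surfaces by tracing one loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brandenbursky expressed the first derivative of the HOMFLYPT polynomial at $a=1$ through a signed count of surfaces with two boundary components in a Gauss diagram. We give a short proof of this theorem for all classical links. The skein relation is applied along a single loop issuing from the base point, once forwards and once backwards, and the two results are added. No Reidemeister move has to be checked: the invariance of the count is a consequence of the formula.
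\end{abstract}

\maketitle

\section{Introduction.}

This paper concerns a combinatorial formula for the HOMFLYPT polynomial $P(L)$ of an oriented link $L$ (see \cite{FYHLMO}, \cite{LM}, \cite{PT}). Recall that $P$ is the unique link invariant with values in $\mathbb{Z}[a^{\pm1},z^{\pm1}]$ which equals $1$ on the unknot and satisfies
\begin{equation}\label{eq:skein}
aP(L_+)-a^{-1}P(L_-)=zP(L_0).
\end{equation}
Here $L_+$, $L_-$, $L_0$ differ at one place, where they have a positive crossing, a negative crossing and its oriented smoothing. Setting $a=1$ gives the Conway polynomial $\nabla(L)=\sum c_n(L)z^n$. We are interested in the next term of the expansion at $a=1$, namely in $zP'_a(L)|_{a=1}=\sum p_n(L)z^n$.

Gauss diagram formulas \cite{PV} compute such coefficients as signed counts of subdiagrams. Chmutov, Khoury and Rossi \cite{CKR} found formulas for $c_n$ in which the subdiagrams correspond to surfaces with one boundary component. Chmutov and Polyak \cite{CP} obtained formulas for all Taylor coefficients of $P$ from Jaeger's state model \cite{J2}. Brandenbursky \cite{B1} showed that $p_n$ is given, up to explicit terms coming from $\nabla$, by a count of ascending and descending surfaces with two boundary components.

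The proof in \cite{B1} has several stages. The count with one boundary component is shown to be invariant under the Reidemeister moves, by a case analysis, and independent of the base point, by a double induction. Both properties are then established for two boundary components. Finally a skein relation is derived and compared with that of $p_n$. A version in terms of colorings of diagrams \cite[Theorem 4]{B3} is also proved by comparing skein relations and values on unlinks. Higher derivatives are treated in \cite{B2} for closed braids.

In this work we replace these stages by one calculation. We expand $P$ along a loop starting at the base point, and stop as soon as the loop closes. The derivative of this expansion consists of the count of ascending surfaces and an unwanted sum of writhes. When the diagram is traced backwards, the first part turns into the count of descending surfaces, and the second part changes sign term by term. Adding the two formulas proves Brandenbursky's theorem, including the invariance of the count (Theorem \ref{thm:main} and Corollary \ref{cor:inv}). At the end we show that for knots the ascending and the descending invariants of \cite{B1} coincide.

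The expansion itself is the first stage of the usual algorithm which makes a diagram descending \cite{LM}, \cite{PT}; writing this algorithm as a state sum is the idea of \cite{J2} (see also \cite{Ka}, \cite{CP}). The separating sets of Section \ref{sec:two} are essentially the separating states of \cite{B1}, and they occur earlier as the labelings in Jaeger's composition product \cite{J1}. We prove everything we need about both. The step which we have not seen elsewhere is the cancellation under reversal. Unlike the invariance proofs of \cite{B1}, our argument takes the existence of $P$ as given, and it says nothing about virtual links.

\section{Gauss diagrams, states and loops}\label{sec:defs}

In this section we recall the counts defined in \cite{B1} and describe them in terms of closed walks. All links are classical, oriented and non-empty, and all smoothings respect the orientation.

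\subsection{States and their surfaces}

The \textit{Gauss diagram} of a link diagram has a circle for each component and an arrow for each crossing. The arrow runs from the overpass (its tail) to the underpass (its head) and carries the sign of the crossing. We use the same letter $G$ for both diagrams, identify arrows with crossings, and write $P(G)$, $\nabla(G)$ for the polynomials of the underlying link. The \textit{writhe} $w(G)$ is the sum of all signs. The crossings cut the components into \textit{arcs}; a component without crossings is a single arc. A base point $*$ is fixed inside one of the arcs.

A \textit{state} is a set $S$ of arrows of $G$. Its \textit{weight} is
$$\wt{S}:=z^{|S|}\prod_{\alpha\in S}\s(\alpha).$$
Fill each circle of $G$ with a disk and attach a ribbon along each arrow of $S$, compatibly with the orientations. The result is an oriented surface $\Sigma(S)$. Its boundary components are the components of the diagram obtained by smoothing all crossings of $S$. An arrow of $S$ is \textit{separating} if the two sides of its ribbon lie on different boundary components. A surface $\Sigma(S)$ with two boundary components is connected if and only if $S$ has a separating arrow.

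\begin{defn}\label{def:states}
Suppose that $\Sigma(S)$ is connected and has one or two boundary components. Trace the component through $*$, starting at $*$. If there is a second component, trace it next, starting beside the first separating arrow that was met. The state $S$ is \textit{ascending} (respectively \textit{descending}) if each of its arrows is first approached along the underpass (respectively overpass).
\end{defn}

Let $\nA(G)$ and $\nD(G)$ be the sums of the weights of the ascending and of the descending states with one boundary component. Let
$$A^2(G)=\sum_n A^2_{n,m}(G)z^n\qquad\text{and}\qquad D^2(G)=\sum_n D^2_{n,m}(G)z^n$$
be the corresponding sums for connected surfaces with two boundary components, where $m$ is the number of circles. The surfaces counted by $A^2_{n,m}$ and $D^2_{n,m}$ have genus $(n-m)/2$. In \cite{B1} these numbers are written as sums of pairings of $G$ with arrow diagrams. The two descriptions agree, because a state is the same thing as an arrow diagram together with a homomorphism of it to $G$.

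\subsection{Loops}

\begin{defn}
A \textit{loop} in $G$ is a closed walk $\g$ from $*$ to $*$ which follows the orientation and uses no arc twice. At a crossing it either goes straight or \textit{turns} onto the other strand. Let $S(\g)$ be the set of crossings where it turns, and put $\wt{\g}:=\wt{S(\g)}$. The loop is \textit{ascending} (respectively \textit{descending}) if it first arrives at each crossing of $S(\g)$ along the underpass (respectively overpass). It is \textit{full} if it uses all arcs.
\end{defn}

A loop which visits a crossing twice either turns both times or goes straight both times. Hence $\g$ is the based component of the diagram obtained by smoothing $S(\g)$. The other components, if there are any, form a diagram $G\sm\g$, whose crossings are those that $\g$ does not visit.

Conversely, the based boundary component of any $\Sigma(S)$ is a loop. This gives two correspondences.
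\begin{enumerate}
\item[(S1)] The states with one boundary component are the sets $S(\g)$, where $\g$ is a full loop. Such a state is ascending or descending exactly when $\g$ is.
\item[(S2)] The states with two boundary components are the disjoint unions $S(\g)\sqcup S''$, where $\g$ is a non-full loop and $S''$ is a state of $G\sm\g$ with one boundary component. The separating arrows are the crossings of $S(\g)$ which $\g$ visits only once.
\end{enumerate}

\section{Counting surfaces with one boundary component}\label{sec:one}

In this section we expand $P$ along a loop and deduce the formula for $\nabla$. We use three standard facts (see e.g. \cite{LM}). A knot diagram in which every crossing is first met on the overpass, or every crossing is first met on the underpass, represents the unknot. Adding a split unknot to a link multiplies $P$ by
$$\delta:=(a-a^{-1})/z,$$
as one sees by applying \eqref{eq:skein} to a kink. Reversing all orientations does not change $P$, since it preserves \eqref{eq:skein}.

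\subsection{Expansion along a loop}

Put $F(G):=a^{w(G)}P(G)$. If $G^{sw}$ and $G^{sm}$ are obtained from $G$ by switching and by smoothing a crossing of sign $\eps$, then \eqref{eq:skein} reads
\begin{equation}\label{eq:F}
F(G)=F(G^{sw})+\eps zF(G^{sm}).
\end{equation}
For a loop $\g$, define a diagram $G_\g$ as follows: smooth the crossings of $S(\g)$, and at every other crossing visited by $\g$ put the strand of the first visit on top.

\begin{lem}\label{lem:exp}
For every based diagram $G$,
\begin{equation}\label{eq:exp}
F(G)=\sum_{\substack{\g\ \mathrm{ascending}\\ \mathrm{full}}}\wt{\g}\,a^{w(G_\g)}
+\delta\sum_{\substack{\g\ \mathrm{ascending}\\ \mathrm{not\ full}}}\wt{\g}\,a^{w(G_\g)}P(G\sm\g).
\end{equation}
\end{lem}

\begin{proof}
Walk along $G$ from $*$. On reaching a new crossing along the overpass, go straight. On reaching a new crossing along the underpass, apply \eqref{eq:F} and continue in both resulting diagrams: go straight in the switched one and turn in the smoothed one. At a place visited before, follow the current diagram. Stop on returning to $*$.

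The part already walked is never altered, so every branch of this process traces a loop. The only restriction on this loop is that it may turn at a new crossing only if it arrives along the underpass. Thus the branches correspond bijectively to the ascending loops. The branch of $\g$ has coefficient $\wt{\g}$ and ends with the diagram $G_\g$, so
$$F(G)=\sum_{\g\ \mathrm{ascending}}\wt{\g}\,a^{w(G_\g)}P(G_\g).$$
In $G_\g$ the component $\g$ meets each of its self-crossings first on the overpass, and it lies above all other components. It is therefore a split unknot. Hence $P(G_\g)=1$ if $\g$ is full, and $P(G_\g)=\delta P(G\sm\g)$ otherwise.
\end{proof}

\subsection{The Conway polynomial}

The following formula is due to \cite{CKR}; for any number of components see \cite{CP} and \cite[Corollary 3.5]{B1}.

\begin{cor}\label{cor:Conway}
For every diagram $G$ and every position of the base point,
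$$\nA(G)=\nD(G)=\nabla(G).$$
\end{cor}

\begin{proof}
At $a=1$ we have $\delta=0$, so \eqref{eq:exp} and (S1) give $\nabla(G)=\nA(G)$. The same argument, with overpasses and underpasses exchanged, gives $\nabla(G)=\nD(G)$.
\end{proof}

\section{Counting surfaces with two boundary components}\label{sec:two}

In this section we identify the second sum in \eqref{eq:exp} at $a=1$ and prove the main theorem. Let $G$ be a based diagram of a link $L$, and put
$$C(L)=\sum_nC_n(L)z^n:=\sum_{L'}\nabla(L')\nabla(L\sm L'),$$
where $L'$ runs over the non-empty proper sublinks of $L$.

\subsection{Separating sets}

\begin{defn}
A \textit{separating set} is a proper subset $E$ of the arcs of $G$ which contains the based arc and enters each crossing as many times as it leaves it. A \textit{corner} of $E$ is a crossing which $E$ enters exactly once and leaves along the other strand. The set $E$ is \textit{ascending} (respectively \textit{descending}) if it enters all its corners along the underpass (respectively overpass).
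\end{defn}

Let $T$ be the set of corners of $E$. After $T$ is smoothed, the arcs in $E$ form a link diagram $G'_E$ and the remaining arcs form a link diagram $G''_E$. We set
$$W(E):=\wt{T}\,\nabla(G'_E)\nabla(G''_E),$$
$$U(G):=\sum_{E\ \mathrm{ascending}}W(E),\qquad V(G):=\sum_{E\ \mathrm{descending}}W(E).$$

\begin{lem}\label{lem:sep}
We have
\begin{equation}\label{eq:U}
U(G)=\sum_{\substack{\g\ \mathrm{ascending}\\ \mathrm{not\ full}}}\wt{\g}\,\nabla(G\sm\g)=A^2(G)+\tfrac12C(L).
\end{equation}
Similarly, $V(G)=D^2(G)+\frac12C(L)$.
\end{lem}

\begin{proof}
The arcs of a non-full loop form a separating set $E$, and we group the loops according to $E$. The loops $\g$ with a given $E$ are exactly the full loops of $G'_E$, and all of them have $G\sm\g=G''_E$. Viewed in $G$, such a loop has additional turns at the corners of $E$, and it visits each corner once. So it is ascending in $G$ if and only if it is ascending in $G'_E$ and $E$ is ascending. By Corollary \ref{cor:Conway} for $G'_E$, these loops contribute $W(E)$ to the sum in \eqref{eq:U} if $E$ is ascending, and nothing otherwise. This is the first equality.

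The sets $E$ without corners are the proper sublinks which contain $*$, and all of them are ascending. Exactly one of $L'$ and $L\sm L'$ contains $*$, so these sets contribute $\frac12C(L)$.

It remains to consider the loops with at least one corner. By (S2), these are the based boundary components of the connected surfaces with two boundary components. The state $S(\g)\sqcup S''$ is ascending if and only if $\g$ is ascending and $S''$ is an ascending state of $G\sm\g$, the base point of $G\sm\g$ being placed beside the first corner of $\g$. For a fixed $\g$, the weights of these $S''$ add up to $\nabla(G\sm\g)$ by Corollary \ref{cor:Conway}. Hence the loops with corners contribute $A^2(G)$.

The proof for $V(G)$ is the same, with $\nD$ in place of $\nA$.
\end{proof}

\subsection{Identification of the invariant $I_n$}

Following \cite{B1}, put
$$I_{n,m}(G):=A^2_{n,m}(G)+D^2_{n,m}(G)-w(G)c_{n-1}(L),$$
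with $c_{-1}=0$.

\begin{thm}[{\cite[Theorem 5.2]{B1}}]\label{thm:main}
Let $G$ be any based Gauss diagram of an $m$-component link $L$. Then
$$A^2(G)+D^2(G)-w(G)z\nabla(L)=zP'_a(L)|_{a=1}-C(L).$$
Equivalently, $I_{n,m}(G)=p_n(L)-C_n(L)$ for all $n\geq0$.
\end{thm}

\begin{proof}
Differentiate \eqref{eq:exp} with respect to $a$, put $a=1$ and multiply by $z$. At $a=1$ we have $\delta=0$ and $z\delta'_a=2$. By Lemma \ref{lem:sep} the result is
\begin{equation}\label{eq:forward}
zP'_a(L)|_{a=1}+w(G)z\nabla(L)=2U(G)+zR(G),
\end{equation}
where
$$R(G):=\sum_{\substack{\g\ \mathrm{ascending}\\ \mathrm{full}}}w(G_\g)\wt{\g}.$$
Let $\oG$ be $G$ with all orientations reversed. Reversal preserves the signs of crossings and the polynomials $P$ and $\nabla$, so it preserves the left-hand side of \eqref{eq:forward}. Let us see what it does to the right-hand side.

The diagrams $G$ and $\oG$ have the same separating sets, with the same corners and the same $W(E)$. A set which enters a corner along the overpass leaves it along the underpass, and so in $\oG$ it enters this corner along the underpass. Thus reversal exchanges descending and ascending sets, and
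$$U(\oG)=V(G).$$

The full loops of $\oG$ are the full loops $\g$ of $G$ traced backwards; denote them by $\bar\g$. A full loop visits every crossing twice. At a crossing where it turns, one visit goes from the underpass to the overpass, and the other from the overpass to the underpass. The loop is ascending when they always come in this order. Tracing backwards exchanges the two visits and also reverses each of them. Therefore $\bar\g$ is ascending if and only if $\g$ is, and clearly $\wt{\bar\g}=\wt{\g}$. At a crossing where $\g$ goes straight, the first visit of $\bar\g$ is the second visit of $\g$. So this crossing has opposite signs in $G_\g$ and in $\oG_{\bar\g}$. Hence $w(\oG_{\bar\g})=-w(G_\g)$, and
$$R(\oG)=-R(G).$$

Now add the equalities \eqref{eq:forward} for $G$ and for $\oG$, and divide by $2$:
$$zP'_a(L)|_{a=1}+w(G)z\nabla(L)=U(G)+V(G).$$
By Lemma \ref{lem:sep} the right-hand side is $A^2(G)+D^2(G)+C(L)$.
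\end{proof}

Since $p_n(L)$, $C_n(L)$ and $c_{n-1}(L)$ depend only on $L$, we recover the invariance statements \cite[Corollaries 4.8 and 4.9]{B1}.

\begin{cor}\label{cor:inv}
The number $I_n(L):=I_{n,m}(G)$ depends neither on the diagram $G$ nor on the base point. The number $A^2_{n,m}(G)+D^2_{n,m}(G)$ depends only on $L$ and $w(G)$, and so it is an invariant of framed links.
\end{cor}

\begin{ex}
Let $G$ be the two-crossing diagram of the positive Hopf link. Number the crossings $1,2$ in the order in which they are met from $*$, and choose $*$ so that crossing $1$ is met on the underpass. There are three ascending loops, with $S(\g)=\emptyset$, $\{1\}$ and $\{1,2\}$. Only the second is full, and it has $w(G_\g)=-1$; the other two have $w(G_\g)=0$. So \eqref{eq:exp} gives
$$a^2P(L)=a^{-1}z+\delta(1+z^2)=az+\delta,\qquad zP'_a(L)|_{a=1}=2-z^2.$$
Here $A^2(G)=z^2$, $D^2(G)=0$, $\nabla(L)=z$ and $C(L)=2$. Both sides of the formula in Theorem \ref{thm:main} equal $-z^2$.
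\end{ex}

\section{Last remarks}

\subsection{The case of knots}

In the proof of Theorem \ref{thm:main} there was no need to evaluate $R(G)$. Evaluating it gives a little more. Let $G$ be a based diagram of a knot $K$. Write $w_A(G)$ and $w_D(G)$ for the sums of the signs of the crossings which, starting from $*$, are first met on the underpass and on the overpass respectively. In \cite[Section 6.1]{B1} it is shown that
\begin{align*}
I_{A,n}(K)&:=A^2_{n,1}(G)-w_A(G)c_{n-1}(K),\\
I_{D,n}(K)&:=D^2_{n,1}(G)-w_D(G)c_{n-1}(K)
\end{align*}
are knot invariants whose sum is $p_n(K)$. We prove that they are equal.

We need Whitney's formula \cite{W}. Consider a generic closed plane curve whose base point is adjacent to the unbounded region. Put $\mu=1$ if this region lies to the right of the curve at the base point, and $\mu=-1$ otherwise. Then the rotation number of the curve is
$$\mu-\sum\s\det(v_1,v_2),$$
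where the sum is over the double points, and $v_1$, $v_2$ are the tangent vectors at the first and at the second visit.

\begin{thm}
For every knot $K$ and every $n\geq0$,
$$I_{A,n}(K)=I_{D,n}(K)=\tfrac12p_n(K).$$
\end{thm}

\begin{proof}
Regard the diagram as lying on the sphere, and choose the point at infinity in a region adjacent to $*$. This does not change the Gauss diagram. For a full loop $\g$, the sum in Whitney's formula for the curve $G_\g$ is $w(G_\g)$, since the first visit to each crossing is the overpass. Smoothing changes neither $\mu$ nor the total rotation number of a diagram. Hence $w(G_\g)$ is the same for all full loops, and the loop without turns shows that its value is $w_D(G)-w_A(G)$. By Corollary \ref{cor:Conway},
$$R(G)=(w_D(G)-w_A(G))\nabla(K).$$
For a knot $C(K)=0$, so $U(G)=A^2(G)$. Since $w=w_A+w_D$, equality \eqref{eq:forward} becomes
$$zP'_a(K)|_{a=1}=2A^2(G)-2w_A(G)z\nabla(K).$$
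Thus $I_{A,n}(K)=\frac12p_n(K)$, and Theorem \ref{thm:main} gives the same value for $I_{D,n}(K)$.
\end{proof}

\end{document}
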